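# Fourier-Mukai partners and genus one fibrations in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective variety over any field, such that $K_X$ or $-K_X$ has Iitaka dimension at least $\dim X-1$. We prove that the Fourier-Mukai partners of $X$ form finitely many $K$-equivalence classes. The main tool is a Fourier-Mukai duality for all regular curves of genus one, including the geometrically non-reduced ones.

## 1 Introduction

For a smooth projective variety $X$, let $D(X)$ be its bounded derived category of coherent sheaves. Let $FM(X)$ be the set of isomorphism classes of smooth projective varieties $Y$ with $D(Y)\cong D(X)$. Kawamata [Ka] conjectured that $FM(X)$ is finite. This holds for complex surfaces [BM, Ka], but Lesieutre [Le] found a threefold with infinitely many partners. These partners are connected by flops, so it is natural to ask for finiteness up to $K$-equivalence.

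If $K_X$ or $-K_X$ is big, all partners are $K$-equivalent [Ka]. Toda [To] took the next step over $\mathbb C$. He showed that equivalences respect pluricanonical divisors, described the partners of threefolds of Kodaira dimension two, and proved finiteness for the minimal ones. Lieblich and Olsson [LO] studied the behaviour of equivalences over the canonical model for general ground fields.

In these arguments a partner is identified with a relative Jacobian by taking determinants of vector bundles on the fibers. This needs reduced fibers. In characteristics $2$ and $3$, all fibers may be non-reduced. For example, in characteristic $3$ the threefold
$$\{y_0x_0^3+y_1x_1^3+y_2x_2^3=0\}\subset \mathbb P^2\times\mathbb P^2$$
is smooth, and the fibers of its anticanonical fibration are triple lines. See Schröer [Sc] for a systematic study of such curves. On a non-reduced fiber, the transform of a general point is not a perfect complex and has no determinant.

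Our main result has no restriction on the dimension, the ground field or the fibers, and $X$ need not be minimal. The generic fiber $X_\eta$ of the (anti)pluricanonical map is defined in Section 2, and $\varphi$ denotes Euler's function.

**Theorem 1.1.** *Let $X$ be a smooth projective variety over a field $k$. Assume that $K_X$ or $-K_X$ has Iitaka dimension at least $\dim X-1$. Then $FM(X)$ meets only finitely many $K$-equivalence classes. More precisely:*

1. *If $X_\eta$ is not a proper curve, or is a quasi-elliptic curve, there is only one class.*
2. *If $X_\eta$ is a proper curve of index $\lambda$, there are at most $\lambda\varphi(\lambda)$ classes. There are at most $\varphi(\lambda)$ if $X_\eta$ is geometrically reduced.*

The idea is to follow the transforms of line bundles instead of the transforms of points. These are always perfect, and the Jacobian $J$ of a genus one curve $C$ is smooth even when $C$ is nowhere smooth. Let $\overline J$ be the regular projective model of $J$, and let $\beta\in \operatorname{Br}(J)$ be the obstruction to a Poincaré bundle.

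**Theorem 1.2.** *Let $C$ be a regular curve of genus one over an arbitrary field $F$. There is an $F$-linear equivalence*
$$D(C)\cong D^b(\operatorname{Coh}(\overline J,\mathcal A)),$$
*where $\mathcal A$ is a sheaf of maximal orders on $\overline J$ with generic Brauer class $\beta$.*

We deduce that every such curve has finitely many partners (Theorem 6.1).

For smooth $C$, Theorem 1.2 is the twisted Mukai duality of Căldăraru [Ca], and the partners were determined by Antieau, Krashen and Ward [AKW]. So the new content of Theorem 1.1 lies mainly in the case where $X_\eta$ is not smooth. Integral Weierstrass cubics were studied by Burban and Kreussler [BK]. The idea of describing a tilted hereditary category by orders in its function field comes from the theory of noncommutative curves; see Reiten and Van den Bergh [RV] and Kussin [Ku]. Since our fields are imperfect, we prove what we need directly.

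We do not settle finiteness up to $K$-equivalence in general. The method says nothing about generic fibers of dimension two or more, and in particular nothing about Calabi-Yau threefolds.

## 2 Derived categories and pluricanonical sections

### Notations and conventions

- A variety over $k$ is smooth, projective, geometrically connected and of positive dimension.
- Equivalences are exact and linear over the ground field. We omit the symbols for derived functors.
- A birational map $X\dashrightarrow Y$ is a *$K$-equivalence* if $p^*\operatorname{div}_X\theta=q^*\operatorname{div}_Y\theta$ on the normalization of its graph. Here $p,q$ are the projections and $\theta$ is a non-zero rational top form. This is an equivalence relation.
- A *genus one curve* over a field $F$ is a regular projective curve $C$ with $H^0(\mathcal O_C)=F$ and $\omega_C\cong\mathcal O_C$. Its *index* is the least positive degree of a line bundle. It is *quasi-elliptic* if $C_{\overline F}$ is the cuspidal cubic.
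- $F^s$ is a separable closure of $F$. The curve $C_{F^s}$ is again a genus one curve.

We use the following representability theorem.

**Theorem 2.1** (Orlov [Or], Lunts-Orlov [LuO]). *Let $V,V'$ be regular integral projective schemes of positive dimension over a field $F$. Every equivalence $D(V)\to D(V')$ is an integral functor.*

By extension of scalars, it induces equivalences $\operatorname{Perf}(V_S)\to\operatorname{Perf}(V'_S)$ for affine $F$-schemes $S$. These are $S$-linear and compatible with base change.

Let $\Phi\colon D(X)\to D(Y)$ be an equivalence of varieties over $k$, with kernel $\mathcal P$. Fix a sign, and put $L_X=\omega_X^{\pm1}$ and $L_Y=\omega_Y^{\pm1}$.

**Proposition 2.2** (Toda [To, Section 4 and Section 5, Step 1]). *We have $\dim X=\dim Y$. There is an isomorphism $\mathcal P\otimes p_1^*L_X\cong\mathcal P\otimes p_2^*L_Y$ and an isomorphism of graded algebras*
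$$\bigoplus_{m\ge0}H^0(X,L_X^m)\longrightarrow\bigoplus_{m\ge0}H^0(Y,L_Y^m),\qquad s\mapsto s^\dagger,$$
*under which multiplication by $p_1^*s$ on $\mathcal P$ corresponds to multiplication by $p_2^*s^\dagger$.*

The proof in [To] works over any field. The first isomorphism comes from uniqueness of Serre functors and of kernels. Convolution with $\mathcal P$ then identifies both spaces of sections with $\operatorname{Hom}(\mathcal P,\mathcal P\otimes p_1^*L_X^m)$.

Assume $\kappa=\kappa(X,L_X)\ge0$. Let $F\subset k(X)$ be the field of ratios of sections of the same degree. It has transcendence degree $\kappa$, and we identify it with the corresponding subfield of $k(Y)$.

The field $F$ is algebraically closed in $k(X)$. Indeed, suppose $\sum_{i\le N}a_if^i=0$, with $a_i\in H^0(L_X^m)$ and $a_N\neq0$. Then $a_Nf$ is a regular section by normality, so $f\in F$.

Choose $m>0$ such that ratios of sections of $L_X^m$ generate $F$. Let $X_\eta$ be the generic fiber of the morphism from $X\setminus\operatorname{Bs}|L_X^m|$ to its image. Equivalently,
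$$X_\eta=\bigcap_{s\ne0}(X\setminus\operatorname{div}s),$$
where $s$ runs over all homogeneous sections. This is a regular, geometrically irreducible $F$-scheme of dimension $\dim X-\kappa$, with function field $k(X)$. Its dualizing sheaf is the restriction of $\omega_X$, hence is torsion. If $X_\eta$ is a proper curve, it is therefore a genus one curve by Riemann-Roch.

**Proposition 2.3.** *$\Phi$ induces an $F$-linear equivalence $D(X_\eta)\cong D(Y_\eta)$.*

*Proof.* The category $D(X_\eta)$ is the Verdier quotient of $D(X)$ by the objects supported on some $\operatorname{div}s$. An object is supported on $\operatorname{div}s$ exactly when a power of $s$ acts on it as zero. By Proposition 2.2, $\Phi$ descends to the quotients. An element $s_1/s_2\in F$ acts as multiplication by $s_1$ followed by the inverse of multiplication by $s_2$. Hence the induced equivalence is $F$-linear. $\square$

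In particular, the identification of the fields $F$ is determined by the functor, and is compatible with composition of equivalences.

## 3 Stable sheaves on genus one curves

Let $C$ be a genus one curve over $F$ of index $\lambda$. For $M,N\in D(C)$ we have $\deg M=\chi(M)$, and
$$\operatorname{Hom}(M,N[i])\cong\operatorname{Hom}(N,M[1-i])^*,\qquad \chi(M,N)=\operatorname{rk}M\deg N-\operatorname{rk}N\deg M.\tag{1}$$
By the first formula, Harder-Narasimhan filtrations split. So every object is a direct sum of shifts of semistable sheaves, where torsion sheaves have slope $+\infty$.

Let $\mathcal H\subset D(C)$ be the heart obtained by tilting at slope zero. Its objects are the sums $T\oplus G[1]$, where all slopes of $T$ are positive and all slopes of $G$ are at most zero.

The degree is non-negative on $\mathcal H$. The objects of degree zero form a Serre subcategory $\mathcal H_0$, consisting of the shifted semistable bundles of degree zero. These objects have finite length. Let $\{S_x\}_{x\in I}$ be the simple objects of $\mathcal H_0$. One of them is $S_0=\mathcal O_C[1]$.

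For $\Sigma\subset I$, let $\mathcal H_\Sigma\subset\mathcal H_0$ consist of the objects whose factors are indexed by $\Sigma$. An object of $\mathcal H$ is *torsion free* if it has no non-zero subobject in $\mathcal H_0$.

**Lemma 3.1.**

1. *$D^b(\mathcal H)\cong D(C)$.*
2. *Every object of $\mathcal H$ is the direct sum of a torsion free object and objects of the categories $\mathcal H_{\{x\}}$.*
3. *$\mathcal H$ is noetherian.*

*Proof.* By (1), $\operatorname{Hom}(M,N[i])=0$ for $M,N\in\mathcal H$ and $i\ge2$. For any heart, Yoneda $\operatorname{Ext}^1$ agrees with $\operatorname{Hom}(-,-[1])$, and Yoneda $\operatorname{Ext}^2$ injects into $\operatorname{Hom}(-,-[2])$. Thus $\mathcal H$ is hereditary and the realization functor is an equivalence.

If all slopes of $G$ are negative, then $T\oplus G[1]$ is torsion free. Also $\operatorname{Hom}^*(S_x,S_y)=0$ for $x\neq y$, by (1). This gives the second statement.

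Finally, in an ascending chain $M_i\subset M$ we may assume that the degree is constant. Then all $M_i/M_1$ lie in the $\mathcal H_0$-summand of $M/M_1$, which has finite length. $\square$

**Definition 3.2.** A *line object* is a torsion free object of $\mathcal H$ of degree $\lambda$.

For example, a line bundle of degree $\lambda$ is a line object. All degrees are multiples of $\lambda$. Hence every non-zero subobject of a line object is a line object, with quotient in $\mathcal H_0$.

**Lemma 3.3.** *Let $L$ be a line object, $x\in I$ and $M\in\mathcal H$.*

1. *$\operatorname{Hom}(L,S_x)\ne0$, and $L$ has subobjects $L'$ of arbitrarily large rank with $L/L'\in\mathcal H_{\{x\}}$.*
2. *For every line object $L'$ of sufficiently large rank, $\operatorname{Ext}^1(L',M)=0$. If $\deg M>0$, then also $\operatorname{Hom}(L',M)\neq0$.*

*Proof.* Since $\operatorname{rk}S_x<0$, we have $\chi(L,S_x)>0$. The kernel of a non-zero map $L\to S_x$ is a line object of larger rank, and we can iterate.

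A line object is indecomposable. So if $\operatorname{rk}L'>0$, it is a semistable bundle of slope $\lambda/\operatorname{rk}L'$. Write $M=T\oplus G[1]$. Once this slope is smaller than all slopes of $T$, we have $\operatorname{Ext}^1(L',M)^*=\operatorname{Hom}(M,L')=0$. If $\deg M>0$, then $\chi(L',M)>0$ for large rank. $\square$

The same iteration applies to any non-zero torsion free object. Thus $\mathcal H_0$ consists exactly of the objects of finite length in $\mathcal H$.

## 4 Correspondences of Jacobians

Let $\mathcal J$ be the stack of line bundles of degree zero on $C$. It is a $\mathbb G_m$-gerbe over $J=\operatorname{Pic}^0_{C/F}$. Since $C$ is geometrically irreducible and $h^1(\mathcal O_C)=1$, the scheme $J$ is a smooth connected group of dimension one [BLR, 8.4 and 9.2]. Put $\Omega=F(J)$.

Let $\beta\in\operatorname{Br}(J)\subset\operatorname{Br}(\Omega)$ be the class of the gerbe. We fix the sign so that the endomorphism algebra of a vector bundle of weight one has class $\beta$. Two properties will be used.

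- If a morphism of gerbes $\mathcal J'\to\mathcal J$ covers $f\colon J'\to J$ and is the $r$-th power on $\mathbb G_m$, then $f^*\beta=r\beta'$. In particular $[r]^*\beta=r\beta$.
- We have $\lambda\beta=0$. Indeed, if $L$ is a line bundle of degree $\lambda$, then $\mathcal L\mapsto\det R\Gamma(L\otimes\mathcal L)$ is a line bundle of weight $\lambda$ on $\mathcal J$.

**Proposition 4.1.** *Let $\Phi\colon D(C')\to D(C)$ be an equivalence of genus one curves over $F$. Then $C'$ has index $\lambda$. Moreover, there is an isomorphism of groups $f\colon J'\to J$ such that $\beta'=u\,f^*\beta$, with $u$ prime to the order of $\beta$.*

*Proof.* By (1), the values of the Euler form generate $\lambda\mathbb Z$. This gives the first statement.

By Theorem 2.1, the rule
$$\mathcal L\longmapsto\det\Phi(\mathcal L)\otimes\det\Phi(\mathcal O_{C'})^{-1}$$
makes sense in families. It defines a morphism $\mathcal J'\to\mathcal J$, which is the $r$-th power on $\mathbb G_m$ for $r=\operatorname{rk}\Phi(\mathcal O_{C'})$. Let $f\colon J'\to J$ be the induced map. Define $g\colon J\to J'$ and $r'$ in the same way from $\Phi^{-1}$.

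Since $C_{F^s}$ is regular, rank and determinant give
$$K_0(C_{F^s})\cong\mathbb Z\oplus\operatorname{Pic}(C_{F^s}).$$
By (1), the map $\mathcal L\mapsto[\mathcal L]-[\mathcal O]$ identifies $J(F^s)$ with the radical of the Euler form. On $F^s$-points, $f$ and $g$ are the maps induced by $\Phi$ and $\Phi^{-1}$ on these radicals. Such points are dense in a smooth scheme, so $f$ and $g$ are mutually inverse homomorphisms.

Finally, $f^*\beta=r\beta'$ and $g^*\beta'=r'\beta$. Hence $f^*\beta$ and $\beta'$ generate the same group. $\square$

We now state the precise form of Theorem 1.2. The latter follows from it by Lemma 3.1.

**Theorem 4.2.** *There is a sheaf $\mathcal A$ of maximal orders on $\overline J$, in a central simple $\Omega$-algebra of degree $\lambda$ and class $\beta$, with an $F$-linear equivalence $\mathcal H\cong\operatorname{Coh}(\overline J,\mathcal A)$.*

## 5 Proof of Theorem 4.2

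The proof has four steps. In Steps 1 and 2 we show that removing finitely many simple objects from $\mathcal H$ leaves the category of modules over a maximal order. In Step 3 we identify its ring of fractions, and in Step 4 we glue.

We use the following results from ring theory.

- A right noetherian prime ring satisfying a polynomial identity is also left noetherian (Cauchon; see [MR, 13.6]).
- A hereditary noetherian prime ring with no non-trivial idempotent ideal is a Dedekind prime ring [MR, 5.6].
- A Dedekind prime ring satisfying a polynomial identity is finite over its center. The center is a Dedekind domain, over which the ring is a maximal order [MR, 13.9].
- A maximal order over a Dedekind domain has exactly one simple module over each maximal ideal of the center [Re, Section 22].

Fix a line bundle $L$ of degree $\lambda$ on $C$. It is simple in $\mathcal H/\mathcal H_0$, so its endomorphism ring $Q$ in that category is a division ring.

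Let $\Sigma\subset I$ be finite and non-empty, and write $\operatorname{Hom}_\Sigma$ for morphisms in $\mathcal H/\mathcal H_\Sigma$. The largest subobject of $N$ in $\mathcal H_\Sigma$ is a direct summand. Therefore
$$\operatorname{Hom}_\Sigma(M,N)=\varinjlim_{M'\subset M,\ M/M'\in\mathcal H_\Sigma}\operatorname{Hom}(M',N).\tag{2}$$
Put $B_\Sigma=\operatorname{Hom}_\Sigma(L,L)\subset Q$.

**Step 1.** *The functor $\operatorname{Hom}_\Sigma(L,-)$ identifies $\mathcal H/\mathcal H_\Sigma$ with the category of finitely generated right $B_\Sigma$-modules. The ring $B_\Sigma$ is right noetherian with ring of fractions $Q$. Each of its non-zero right ideals is a projective generator.*

*Proof.* Let $L_1$ be any line object. By (2) and Lemma 3.3, the functor $\operatorname{Hom}_\Sigma(L_1,-)$ is exact.

Suppose $M\notin\mathcal H_\Sigma$. Then $M$ contains some $S_y$ with $y\notin\Sigma$, or has a non-zero torsion free summand. In both cases, Lemma 3.3 gives $\operatorname{Hom}_\Sigma(L_1,M)\neq0$. So every line object is a projective generator of the noetherian category $\mathcal H/\mathcal H_\Sigma$.

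This gives the equivalence and shows that $B_\Sigma$ is right noetherian. The statement on right ideals follows because non-zero subobjects of $L$ are line objects.

An element $q\in Q$ is represented by a map $L'\to L$, where $0\ne L'\subset L$. Take a non-zero $b\in\operatorname{Hom}_\Sigma(L,L')\subset B_\Sigma$. Then $qb\in B_\Sigma$. $\square$

**Step 2.** *$Q$ embeds in a central simple $\Omega$-algebra $\Delta$ of degree $\lambda$ and class $\beta$. Each $B_\Sigma$ is a maximal order over its center $A_\Sigma$, which is a Dedekind domain and not a field.*

*Proof.* For $M\in D(C)$, let $\Theta(M)$ be the perfect complex of weight one on $\mathcal J$ given by
$$\Theta(M)_{\mathcal L}=R\Gamma(M\otimes\mathcal L).$$
Semistability is preserved by the extension $F^s/F$, by Galois descent of Harder-Narasimhan filtrations. So for $\mathcal L\in J(F^s)$, a semistable sheaf $M$ has $H^1(M\otimes\mathcal L)=0$ if its slope is positive, and $H^0(M\otimes\mathcal L)=0$ if its slope is negative. If its slope is zero, both groups vanish unless $\mathcal L^{-1}$ is one of the finitely many stable factors of $M_{F^s}$.

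Thus for each $M\in\mathcal H$, the complex $\Theta(M)$ is a vector bundle of rank $\deg M$ over a dense open subset of $J$. The generic fiber of $\Theta$ is therefore exact on $\mathcal H$ and kills $\mathcal H_0$. We obtain a homomorphism
$$Q\longrightarrow\Delta:=\operatorname{End}(\Theta(L)_\Omega),$$
which is injective because $Q$ is a division ring.

Consequently $B_\Sigma$ is a domain satisfying a polynomial identity. By Step 1 and Cauchon's theorem, it is noetherian and hereditary. A non-zero idempotent ideal equals its own trace ideal. It is a generator by Step 1, so it is the whole ring. Hence $B_\Sigma$ is a maximal order over a Dedekind center.

Finally, $I$ is infinite. Indeed, $J(F^s)$ is infinite, and each of its points is a factor of the base change of some $S_x[-1]$, as one sees by pushing forward from a finite separable extension. So $B_\Sigma$ has infinitely many simple modules, and $A_\Sigma$ is not a field. $\square$

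**Step 3.** *We have $Q=\Delta$.*

*Proof.* Take $\Sigma=\{0\}$, and write $B$ and $A$ for $B_\Sigma$ and $A_\Sigma$. Let $J^*\subset J$ be a dense open subset over which $\Theta(\mathcal O_C)=0$ and $\mathcal E=\Theta(L)$ is a vector bundle. By (2), $B$ acts on $\mathcal E$ over $J^*$.

Let $\Lambda$ be $F_1$ or $F_1[\epsilon]/(\epsilon^2)$, where $F_1/F$ is finite separable. Let $\pi\colon C_\Lambda\to C$ be the projection. Take a line bundle $\mathcal L$ on $C_\Lambda$ whose class lies in $J^*(\Lambda)$. The object $\pi_*\mathcal L^{-1}[1]$ lies in $\mathcal H_0$, and it has no factor $S_0$ because $R\Gamma(\mathcal L)=0$. By Serre duality over $\Lambda$, the corresponding $B$-module is
$$\operatorname{Hom}(L,\pi_*\mathcal L^{-1}[1])\cong\operatorname{Hom}_\Lambda(\mathcal E_{\mathcal L},\Lambda).$$

The objects of $\mathcal H_0$ without a factor $S_0$ embed fully faithfully in $\mathcal H/\mathcal H_{\{0\}}$. Applying Step 1 and keeping track of the action of $\Lambda$, we get
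$$\operatorname{Hom}_{C_\Lambda}(\mathcal L,\mathcal L')\cong\operatorname{Hom}_{B\otimes\Lambda}(\mathcal E_{\mathcal L},\mathcal E_{\mathcal L'}).\tag{3}$$

In particular, $\operatorname{End}_{B\otimes\Lambda}(\mathcal E_{\mathcal L})=\Lambda$. So $A$ acts by scalars on the fibers of $\mathcal E$ at a dense set of points. Hence $A\subset\Gamma(J^*,\mathcal O)$, and we obtain a dominant morphism
$$h\colon J^*\longrightarrow\operatorname{Spec}A.$$
Let $Z$ be the field of fractions of $A$, which is the center of $Q$. Since $A$ is not a field, $Z$ is transcendental over $F$, so $\Omega/Z$ is finite. The closed points of $\operatorname{Spec}A$ are points of the regular projective model of $Z$. They include the image of the closed points of $J^*$, so $\operatorname{Spec}A$ is an open subscheme of this model.

Choose a dense open subset $U\subset\operatorname{Spec}A$ over which $B$ is Azumaya and $h$ is finite. Suppose that the class $j$ of $\mathcal L$ lies over $U$. After enlarging $F_1$, the algebra $B\otimes_{A,h(j)}\Lambda$ is a matrix algebra. Its module $\mathcal E_{\mathcal L}$ is free over $\Lambda$ and has endomorphism ring $\Lambda$. It is therefore the standard module. This has two consequences.

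First, the degree of $Q$ over $Z$ is $\operatorname{rk}\mathcal E=\lambda$.

Secondly, $h(j)$ determines $\mathcal E_{\mathcal L}$, and hence determines $j$ by (3). Every $F^s[\epsilon]/(\epsilon^2)$-point of $J$ is represented by a line bundle over some $\Lambda$ as above. So over $U$, the map $h$ is injective on $F^s$-points and on their tangent spaces. Injectivity on tangent spaces shows that $h$ is generically étale. A fiber of a finite étale map over an $F^s$-point consists of $F^s$-points, so $h$ has degree one.

Thus $Z=\Omega$, and $Q=\Delta$ by comparing dimensions. $\square$

**Step 4.** *The orders $B_\Sigma$ glue to a sheaf $\mathcal A$ on $\overline J$, and $\mathcal H\cong\operatorname{Coh}(\overline J,\mathcal A)$.*

*Proof.* Choose disjoint non-empty finite sets $\Sigma_1,\Sigma_2\subset I$, with union $\Sigma_{12}$. If $M_i\subset M$ and $M/M_i\in\mathcal H_{\Sigma_i}$, there is an exact sequence
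$$0\to M_1\cap M_2\to M_1\oplus M_2\to M\to0.$$
By Lemma 3.1, every subobject with quotient in $\mathcal H_{\Sigma_{12}}$ has the form $M_1\cap M_2$. So (2) gives
$$\operatorname{Hom}(M,N)=\operatorname{Hom}_{\Sigma_1}(M,N)\times_{\operatorname{Hom}_{\Sigma_{12}}(M,N)}\operatorname{Hom}_{\Sigma_2}(M,N).\tag{4}$$

For $x\notin\Sigma$, the simple $B_\Sigma$-module $\operatorname{Hom}(L,S_x)$ lies over a maximal ideal of $A_\Sigma$. This ideal determines a closed point $z(x)\in\overline J$. The point does not change when $\Sigma$ is enlarged, so it is independent of $\Sigma$. Since $B_\Sigma$ is a maximal order, $z$ maps $I\setminus\Sigma$ bijectively onto the maximal ideals of $A_\Sigma$. Varying $\Sigma$, we see that $z$ is injective on $I$.

Suppose $z$ misses a closed point. A non-constant function with poles only at that point lies in $A_{\Sigma_1}\cap A_{\Sigma_2}$. By (4) it lies in $\operatorname{End}(L)=F$, a contradiction. Hence $z$ is bijective onto the closed points, and
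$$\operatorname{Spec}A_\Sigma=\overline J\setminus z(\Sigma).$$

A localization of a maximal order is maximal, so $B_{\Sigma_i}\otimes_{A_{\Sigma_i}}A_{\Sigma_{12}}=B_{\Sigma_{12}}$. Thus the two orders glue to a sheaf $\mathcal A$. The natural map
$$\operatorname{Hom}_{\Sigma_i}(L,M)\otimes_{A_{\Sigma_i}}A_{\Sigma_{12}}\longrightarrow\operatorname{Hom}_{\Sigma_{12}}(L,M)$$
is an isomorphism, since both sides are exact and agree on the projective generator $L$. We obtain an exact functor $\mathcal H\to\operatorname{Coh}(\overline J,\mathcal A)$. It is fully faithful by (4).

Its image is closed under kernels and cokernels, and contains $\mathcal A$ and all modules of finite length. So it contains $\mathcal A(-E)$ for every effective divisor $E$. Every coherent module is the cokernel of a map between finite sums of such modules. Hence the functor is an equivalence, and Theorem 4.2 is proved. $\square$

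## 6 Fourier-Mukai partners of genus one curves

**Theorem 6.1.** *Let $C$ be a genus one curve of index $\lambda$ over a field $F$. Up to $F$-isomorphism, the number of genus one curves $C'$ with $D(C')\cong D(C)$ is*

1. *at most $\lambda\varphi(\lambda)$ in general;*
2. *at most $\varphi(\lambda)$ if $C$ is geometrically reduced;*
3. *one if $C$ is quasi-elliptic.*

*Proof.* Say that two genus one curves have the same *type* if there is an $F$-isomorphism of their Jacobians which matches the Brauer classes. By Proposition 4.1 and the relation $\lambda\beta=0$, the partners of $C$ have at most $\varphi(\lambda)$ types.

Fix a partner $C'$, and let $C''$ be a partner of the same type. Theorem 4.2 gives two sheaves of maximal orders $\mathcal A',\mathcal A''$ on the same curve, in isomorphic central simple algebras. After identifying these algebras, the lattice $\mathcal A'\mathcal A''$ is an invertible bimodule [Re, Sections 21 and 22]. By Lemma 3.1, we obtain an equivalence
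$$\Psi\colon D(C'')\longrightarrow D(C'),\qquad \Psi(\mathcal H'')=\mathcal H'.$$

Identify both numerical Grothendieck groups with $\mathbb Z\oplus\lambda\mathbb Z$ by rank and degree. Since $\Psi$ preserves objects of finite length, it fixes $(1,0)$. Since it preserves the Euler form,
$$\Psi(0,\lambda)=(a,\lambda)\qquad\text{for some }a\in\mathbb Z.$$
The object $\mathcal O_{C'}$ is spherical. Its twist is an autoequivalence [ST], acting by $(r,d)\mapsto(r-d,d)$. Composing with its powers, we may assume $0\le a<\lambda$.

If two curves $C''$ give the same integer $a$, there is an equivalence between them which preserves rank. The indecomposable objects of rank zero are shifts of torsion sheaves. So this equivalence preserves the subcategory of complexes with finite support. The quotient by this subcategory is the derived category of the function field. Hence the function fields are $F$-isomorphic, and so are the curves. Each type therefore contains at most $\lambda$ curves, which proves (1).

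Suppose $C$ is geometrically reduced. Then $C_{F^s}$ has index one, and so does $C''_{F^s}$ by Proposition 4.1. By Theorem 2.1, $\Psi$ extends to $F^s$. There it sends the class $(0,1)$ to $(a/\lambda,1)$. Ranks are integers, so $a=0$. This proves (2).

If $C$ is quasi-elliptic in characteristic $p$, then $J$ is a form of $\mathbb G_a$. So $p\beta=[p]^*\beta=0$, since $\beta$ vanishes at the origin. For $u$ prime to $p$, the map $[u]$ is an automorphism with $[u]^*\beta=u\beta$. Thus there is only one type. By the proof of (2), it contains only one curve. $\square$

## 7 Fourier-Mukai partners of varieties with $\kappa(X,\pm K_X)\ge\dim X-1$

It remains to pass from generic fibers to $K$-equivalence. The first lemma is Kawamata's argument [Ka]; see also [To, Lemma 7.3].

**Lemma 7.1.** *Let $\mathcal P$ be the kernel of an equivalence $D(Y)\to D(Y')$. A birational map whose graph lies in $\operatorname{Supp}\mathcal P$ is a $K$-equivalence.*

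*Proof.* Each cohomology sheaf $\mathcal G$ of $\mathcal P$ satisfies
$$\mathcal G\otimes p_1^*\omega_Y\cong\mathcal G\otimes p_2^*\omega_{Y'}.$$
Pull back to the normalization of a curve in $\operatorname{Supp}\mathcal G$, divide by torsion, and compare degrees. This shows that $p_1^*\omega_Y$ and $p_2^*\omega_{Y'}$ are numerically equivalent on $\operatorname{Supp}\mathcal P$.

So on the normalization of the graph, the Cartier divisor
$$E=q^*\operatorname{div}_{Y'}\theta-p^*\operatorname{div}_Y\theta$$
is numerically trivial. The birational map and its inverse are defined in codimension one, and regular forms pull back to regular forms. Hence $q_*E\ge0$ and $p_*E\le0$. The negativity lemma, which holds over any field, gives $E\ge0$ and $E\le0$. $\square$

**Lemma 7.2.** *Let $D(Y)\cong D(Y')$, with $\kappa(Y,L_Y)\ge\dim Y-1$. If $k(Y)$ and $k(Y')$ are isomorphic over $F$, then $Y$ and $Y'$ are $K$-equivalent.*

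*Proof.* Let $\mathcal P$ be the kernel, and let $\mathcal P_\xi$ be its restriction to $Y'_{k(Y)}$, the fiber over the generic point $\xi$ of $Y$.

Each non-zero section $s$ acts invertibly on $\mathcal P_\xi$. By Proposition 2.2, so does $s^\dagger$, and $s_1/s_2$ acts in the same way as $s_1^\dagger/s_2^\dagger$. By Nakayama's lemma,
$$\operatorname{Supp}\mathcal P_\xi\subset Y'_\eta\times_F\operatorname{Spec}k(Y).$$
The right hand side is irreducible of dimension at most one.

If the support is infinite, it equals the right hand side. Then $\operatorname{Supp}\mathcal P$ contains the graph of the given birational map over $F$, and we apply Lemma 7.1.

Suppose the support is finite. The complex $\mathcal P_\xi$ is the transform of a $k(Y)$-rational point. So it has only scalar endomorphisms and no negative self-extensions. By the usual argument for point objects, it is a shift of the structure sheaf of a rational point, and $\mathcal P$ is generically a shifted line bundle on the graph of a birational map (see [BM, Section 2], [To, Lemma 7.3], and [LO] for general fields). Again Lemma 7.1 applies. $\square$

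*Proof of Theorem 1.1.* Choose the sign so that $\kappa(X,L_X)\ge\dim X-1$. For each $Y\in FM(X)$, choose an equivalence with $D(X)$. By Proposition 2.3, we have $D(Y_\eta)\cong D(X_\eta)$ over $F$. By Lemma 7.2, it suffices to bound the number of $F$-isomorphism classes of the fields $k(Y)$. There are three cases.

**Case 1.** *$X_\eta$ is a point.* Then $k(Y)=F$ for every $Y$.

**Case 2.** *$X_\eta$ is a non-proper curve.* It is affine, so $D(X_\eta)$ has infinite-dimensional $\operatorname{Hom}$ spaces. Hence $Y_\eta$ is also affine. On a regular affine curve, the complexes with finite support are exactly those with finite-dimensional endomorphism algebra. So the equivalence preserves them. Passing to the quotient categories gives $k(X)\cong k(Y)$ over $F$.

**Case 3.** *$X_\eta$ is a proper curve.* Then $Y_\eta$ is also proper, by Case 2 with the roles exchanged. Both are genus one curves over $F$, and Theorem 6.1 gives the stated bounds. $\square$

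## References

[AKW] B. Antieau, D. Krashen and M. Ward, Derived categories of torsors for abelian schemes, Adv. Math. 306 (2017).

[BK] I. Burban and B. Kreussler, Fourier-Mukai transforms and semi-stable sheaves on nodal Weierstraß cubics, J. Reine Angew. Math. 584 (2005).

[BLR] S. Bosch, W. Lütkebohmert and M. Raynaud, *Néron Models*, Springer, 1990.

[BM] T. Bridgeland and A. Maciocia, Complex surfaces with equivalent derived categories, Math. Z. 236 (2001).

[Ca] A. Căldăraru, *Derived categories of twisted sheaves on Calabi-Yau manifolds*, thesis, Cornell University, 2000.

[Ka] Y. Kawamata, D-equivalence and K-equivalence, J. Differential Geom. 61 (2002).

[Ku] D. Kussin, Weighted noncommutative regular projective curves, J. Noncommut. Geom. 10 (2016).

[Le] J. Lesieutre, Derived-equivalent rational threefolds, Int. Math. Res. Not. (2015).

[LO] M. Lieblich and M. Olsson, Derived categories and birationality, arXiv:2001.05995.

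[LuO] V. Lunts and D. Orlov, Uniqueness of enhancement for triangulated categories, J. Amer. Math. Soc. 23 (2010).

[MR] J. McConnell and J. Robson, *Noncommutative Noetherian Rings*, revised edition, Amer. Math. Soc., 2001.

[Or] D. Orlov, Equivalences of derived categories and K3 surfaces, J. Math. Sci. 84 (1997).

[Re] I. Reiner, *Maximal Orders*, Academic Press, 1975.

[RV] I. Reiten and M. Van den Bergh, Noetherian hereditary abelian categories satisfying Serre duality, J. Amer. Math. Soc. 15 (2002).

[Sc] S. Schröer, The structure of regular genus-one curves over imperfect fields, preprint, 2022.

[ST] P. Seidel and R. Thomas, Braid group actions on derived categories of coherent sheaves, Duke Math. J. 108 (2001).

[To] Y. Toda, Fourier-Mukai transforms and canonical divisors, Compos. Math. 142 (2006), arXiv:math/0312015.
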